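# Sharpness, bluntness and sums of two squares

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be an irreducible affine Weyl group, $S$ its set of simple reflections and $\omega$ an automorphism of $(W,S)$. These data describe a simple adjoint $p$-adic group. In [L95], [L02], Lusztig parametrized its unipotent supercuspidal representations by two kinds of diagrams.

(i) A *cuspidal arithmetic diagram* is a maximal $\omega$-stable subset $I\subsetneq S$ together with an element of $Cu(W_I,\omega)$, the set of irreducible unipotent cuspidal representations of a finite reductive group of type $(W_I,\omega)$.

(ii) A *cuspidal geometric diagram* is a vertex of the dual affine Dynkin diagram together with a cuspidal local system on a unipotent class of the complex group attached to that vertex. Its central character is prescribed by $\omega$.

As in [L23], we ignore repetitions due to symmetries. The main result of [L23] is that (i), (ii) and the bijection between them can be recovered from Dynkin diagrams and generic degrees. It is obtained there by tabulating both sides for twelve classical families and nine exceptional cases. Here we give a simpler proof.

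**0.2.** In §2 we recall the notions of sharp and blunt pair, and the set $\Theta_{W,\omega}$ of sharp subsets of $S$. In §3 we define a set $\Sigma_{W,\omega}$. These definitions use only root systems and generic degrees. The following statement collects [L23, 3.10, 4.1–4.4].

**Theorem.** (a) *A pair $(W_0,\omega)$, with $W_0$ a finite Weyl group, is sharp if and only if $Cu(W_0,\omega)\neq\emptyset$.*

(b) *A pair $(R,\mu)$ is blunt if and only if the simply connected complex group with root system $R$ has a cuspidal local system with central character $\mu$ on a unipotent class. The set $\Sigma_{W,\omega}$ parametrizes the cuspidal geometric diagrams.*

(c) *There is an explicit map $\Sigma_{W,\omega}\to\Theta_{W,\omega}$ whose fibre over $I$ has $|Cu(W_I,\omega)|$ elements. If $(W,\omega)$ is classical (see 1.2), both sets are parametrized by pairs of integers and the map is the bijection $(t+r,t-r)\mapsto(t,r)$. Otherwise $|\Theta_{W,\omega}|\le1$.*

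Repeating each $I$ once for each element of its fibre gives the multiset of arithmetic diagrams, in bijection with the geometric ones. This is the bijection of [L23], see 4.4. As there, no particular matching of a fibre with $Cu(W_I,\omega)$ is asserted.

**0.3.** The proof rests on two observations. First, a classical pair is determined by its rank and two "caps", each indexed by a residue modulo $8$ up to sign. A single computation, 1.5(a), then replaces the twelve families. It gives the bijection, and its special case $t-r\le2$ gives the blunt pairs.

Second, $\Sigma_{W,\omega}$ has one definition valid in all types. In exceptional types it is counted by finding the generators of certain cyclic groups.

The proof is not free of classification: it uses two small tables, both read from the affine Dynkin diagrams. The known lists of cuspidal objects appear only in §4, as the lists with which our answers are compared.

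**0.4.** Sharpness, strict sharpness and blunt pairs are due to Lusztig [L23]. Our labels $t$ extend to all classical pairs the indices on the second graph in [L20, 2.2]. Passing to the sum and difference of two parameters is not new. It is used in [L23, 2.5], with a normalization depending on the case, and by Opdam [Op16] and Feng and Opdam [FO20], who distinguish six classical cases.

For inner forms of split groups the correspondence was also found by Morris [M96]. Multiplicities given by Euler's function occur in [FOS20] and [L23, 3.7]. The argument in 2.2 is the standard computation of cores and cocores.

**0.5.** For $x\in\mathbf N=\{0,1,2,\dots\}$ define $\bar x\in\{0,1,2,3,4\}$ by $x\equiv\pm\bar x\bmod 8$. We set
$$\nu(x)=\lfloor x^2/16\rfloor\quad(x\text{ even}),\qquad \nu(x)=(x^2-1)/8\quad(x\text{ odd}).$$
For odd $x$, the number $\nu(x)$ is even exactly when $\bar x=1$. Let $L(x)$ be the letter $D,D,C,B,B$ for $\bar x=0,1,2,3,4$ respectively.

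The *dimension* of $A_{k-1},B_k,C_k,D_k$ is $k,2k+1,2k,2k$ respectively. The weight and root lattices of a root system $R$ are denoted by $P_R,Q_R$. Euler's function is denoted by $\phi$.

## Contents

1. Dual diagrams and caps.
2. Sharpness.
3. Bluntness.
4. Comments.

## 1. Dual diagrams and caps

**1.1.** We recall some standard facts, see [K83], [L02, §6]. Write $W$ as the semidirect product of $Q_R$ and the Weyl group of an irreducible root system $R$. Thus $R=B_n$ for $W=\tilde C_n$, and $R=C_n$ for $W=\tilde B_n$. The group $\Omega^1=P_R/Q_R$ acts on $S$, simply transitively on the special vertices. We have $\omega=\omega_1\theta$, where $\omega_1\in\Omega^1$ and $\theta$ is a diagram automorphism of $R$.

Let $X,Q$ be the orthogonal projections of $P_R,Q_R$ to the fixed space $V$ of $\theta$. Then $X/Q=\Omega^1/(1-\theta)\Omega^1$. Let $[\omega]\in X/Q$ be the image of $\omega_1$. It is zero exactly when $\omega$ is $\Omega^1$-conjugate to $\theta$, that is, when $\omega$ fixes a special vertex.

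The projections of the simple roots form a basis of a root system in $V$. We adjoin a vector $\alpha_0$, where $-\alpha_0$ is its highest root if $\theta=1$, twice its highest short root if $\theta\ne1$ and $R=A_{2m}$, and its highest short root otherwise. The resulting family $(\alpha_s)_{s\in S'}$ is the *dual diagram*. It generates $Q$, with a single relation $\sum c(s)\alpha_s=0$, where $c(0)=1$. The lattice $X$ consists of the vectors which are integral on every $\alpha_s^\vee$.

Let $\Gamma$ be the group of isometries of $V$ which permute the $\alpha_s$ and act trivially on $X/Q$.

**1.2.** We call $(W,\omega)$ *classical* if $W$ is $\tilde B_n$ $(n\ge3)$, or $\tilde C_n$ $(n\ge2)$, or $\tilde D_n$ $(n\ge4)$ with $\theta^2=1$, or $\tilde A_n$ $(n\ge2)$ with $\theta\neq1$. For $R=D_4$ we use coordinates in which $\theta$ is $1$ or changes the sign of the last coordinate. This groups the four tips of $\tilde D_4$ into two forks.

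For a classical pair we have $V=\mathbf R^m$ and $\alpha_i=e_i-e_{i+1}$ for $0<i<m$. Each end of the dual diagram carries a letter $B$, $C$ or $D$. Accordingly, $-\alpha_0$ is $e_1$, $2e_1$ or $e_1+e_2$, and $\alpha_m$ is $e_m$, $2e_m$ or $e_{m-1}+e_m$.

If $\theta=1$, the letters are $BD,CC,DD$ for $R=B_m,C_m,D_m$. If $\theta\ne1$, they are $CD,BC,BB$ for $R=A_{2m-1},A_{2m},D_{m+1}$.

If a letter $B$ occurs then $Q=\mathbf Z^m$; otherwise $Q$ consists of the integral vectors with even sum. If a letter $C$ occurs then $X=\mathbf Z^m$; otherwise $X=\mathbf Z^m\cup(\frac12+\mathbf Z)^m$. The *sign* of an element of $X/Q$ is $+$ if it is zero, $-$ if it is integral and nonzero, and $*$ if it is half-integral.

The *signature* of $(W,\omega)$ consists of the unordered pair of letters, the sign of $[\omega]$ and the dimension of $R$. This dimension is $2m$ plus the number of letters $B$.

**1.3.** Let $(W,\omega)$ be classical. If $W\neq\tilde A_n$ and $\omega$ preserves each end of the Coxeter graph, we replace the graph by two copies of itself, with the automorphism $(s,0)\mapsto(s,1)\mapsto(\omega s,0)$. This changes neither the set of orbits nor sharpness (see 2.1).

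In every case the graph now consists of two paths interchanged by $\omega$. At each of their two ends we find one of five *caps*. (For small $n$ the two caps may touch.) Deleting one $\omega$-orbit leaves one $\omega$-stable *piece* at each cap. The caps and their pieces of *size* $k$ are as follows.

- Cap $0$: both paths end in a fork and $\omega^2$ fixes the tips. The piece is $D_k\times D_k$ with $k\ge0$, $k\ne1$.
- Cap $1$: the paths meet in a fixed vertex. The piece is $A_{k-1}$, reversed by $\omega$, with $k\ge0$ even.
- Cap $2$: both paths end in a double bond. The piece is $B_k\times B_k$ with $k\ge0$.
- Cap $3$: the paths are joined by an edge. The piece is $A_{k-1}$, reversed by $\omega$, with $k\ge1$ odd.
- Cap $4$: both paths end in a fork and $\omega$ permutes the four tips cyclically. The piece is $D_k\times D_k$ with $k\ge1$.

Here $A_{-1},A_0,B_0,D_0,D_1$ are empty. Counting vertices, we see that the sizes $k,k'$ which occur at the caps $a,b$ are exactly those allowed above which satisfy

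(a) $\quad k+k'=n+1$ ($a,b$ odd); $\quad k+k'=n$ ($a,b$ even); $\quad 2k+k'=n$ ($a$ even, $b$ odd).

The sizes determine the deleted orbit, except that size $0$ at cap $0$ arises from two orbits of tips. These two orbits are interchanged by an element of $\Omega^1$ commuting with $\omega$. So are the two caps when $a=b$. Hence:

(b) *Up to the centralizer of $\omega$ in $\Omega^1$, the $\omega$-orbits on $S$ are classified by the unordered pairs $\{(a,k),(b,k')\}$ of allowed sizes satisfying* (a).

**1.4.** The caps determine the letters and the sign:

| | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| **0** | $DD+$ | $DD*$ | $CC+$ | $BB*$ | $BB+$ |
| **1** | | $CD+$ | $BD*$ | $BC+$ | $BB*$ |
| **2** | | | $BD+$ | $BD*$ | $CC-$ |
| **3** | | | | $CD-$ | $DD*$ |
| **4** | | | | | $DD-$ |

Indeed, the sign is $*$ when $W\ne\tilde A_n$ and $\omega$ interchanges the ends of the original graph. Otherwise it is $+$ or $-$ according as $\omega$ does or does not fix a special vertex. The letters are given by 1.2. For $\tilde D_n$ one uses that the nontrivial elements of $\Omega^1$ are the one swapping the tips of each fork and two which interchange the forks. The last two have order $2$ for even $n$ and order $4$ for odd $n$.

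**1.5.** For $x,y\in\mathbf N$ of the same parity we define a signature $\langle x,y\rangle$. Its letters are $L(x),L(y)$ and its dimension is $\nu(x)+\nu(y)$. Its sign is $*$ if $x,y$ are odd. If they are even, its sign is $-$ when $\cos(\pi x/8)\cos(\pi y/8)<0$ and $+$ otherwise. We prove:

(a) *Let $(W,\omega)$ be classical and let $t\ge r\ge0$ be integers. Then $(W,\omega)$ has signature $\langle t+r,t-r\rangle$ if and only if its caps are $\bar t,\bar r$ and the sizes $\nu(t),\nu(r)$ satisfy* 1.3(a).

Put $x=t+r$, $y=t-r$. The entry $(a,b)$ of the table has letters $L(a+b),L(|a-b|)$. Its sign is $*$ for odd $a+b$, and is $-$ exactly for even $a+b>4$. Now $L$ depends only on a residue modulo $8$ up to sign, and
$$2\cos(\pi x/8)\cos(\pi y/8)=\cos(\pi\bar t/4)+\cos(\pi\bar r/4).$$
The right side is negative exactly when $\bar t+\bar r>4$. So the letters and sign of $\langle x,y\rangle$ form the entry of the table at $\{\bar t,\bar r\}$.

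Either condition in (a) therefore implies that this entry equals that of $(W,\omega)$, and we assume that it does. The entry determines how many of $t,r$ are odd.

Let $\delta=1$ if the letters are $BD$, and $\delta=0$ otherwise. For even $u$ we have $\nu(u)=u^2/16$ if $4\mid u$, and $\nu(u)=(u^2-4)/16$ if not. Since $x^2+y^2=2(t^2+r^2)$, we get
$$\nu(x)+\nu(y)=\begin{cases}\nu(t)+\nu(r)&(t,r\text{ odd}),\\ 2(\nu(t)+\nu(r))+\delta&(t,r\text{ even}),\\ 2(2\nu(t)+\nu(r))+\delta&(t\text{ even},\ r\text{ odd}),\end{cases}$$
and symmetrically for $t$ odd, $r$ even. The dimension of $R$ is $n+1$ in the first case and $2n+\delta$ in the others. Thus the dimensions agree exactly when 1.3(a) holds.

It remains to see that the caps are then $\bar t,\bar r$. An entry without $*$ occurs only once in the table. An entry with $*$ occurs once with odd index $1$ and once with odd index $3$. Both for the caps and for $\bar t,\bar r$, equation 1.3(a) shows that the odd index is $1$ exactly when $n$ is even. This proves (a).

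## 2. Sharpness

**2.1.** Let $W_0$ be a finite Weyl group and let $\omega$ be an automorphism of its Coxeter graph, no power of which reverses a multiple bond. Let $op$ be conjugation by the longest element. Let $\rho$ be the number of $op$-orbits on the graph; it is also the number of even degrees of $W_0$. For an irreducible representation $E$, let $z(E)$ be the order of vanishing at $q=-1$ of the generic degree $D_E\in\mathbf Q[q]$.

For irreducible $W_0$, the pair $(W_0,\omega)$ is *sharp* if both of the following hold:

- there is a special $E$ with $z(E)=\rho$;
- $\omega=op$, or $\omega$ has order $3$, or $3$ divides the denominator of $D_E$.

In general we require each irreducible factor to be sharp for the first power of $\omega$ which stabilizes it.

**2.2.** We prove:

(a) *A piece of size $k$ at cap $a$ is sharp if and only if $k=\nu(t)$ for some $t\in\mathbf N$ with $\bar t=a$.*

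This $t$ is unique; we call it the *label* of the piece.

We use the hook formula for generic degrees (see [Ol86]). Up to a power of $q$ and a power of $2$, $D_E$ equals
$$\frac{\prod_d(q^d-1)}{\prod_{\text{hooks}}(q^h-1)\prod_{\text{cohooks}}(q^h+1)}.$$
Here $h$ denotes length and $d$ runs over the degrees, taken to be $1,\dots,k$ for $A_{k-1}$. So the denominator of $D_E$ is prime to $3$. Moreover, $z(E)=\rho$ exactly when all hooks have odd length and all cohooks have even length.

In type $A_{k-1}$, every $E$ is special and corresponds to a partition of $k$. The hooks are the usual ones and there are no cohooks. A partition without a hook of length $2$ is a staircase $(j,j-1,\dots,1)$, and all hooks of a staircase are odd. Thus $k=\nu(2j+1)$.

In type $B_k$ (resp. $D_k$), $E$ is described by two finite subsets of $\mathbf N$, not both containing $0$, whose cardinals differ by $1$ (resp. $0$). If there are $j$ entries in all, their sum is $k+\lfloor(j-1)^2/4\rfloor$. A hook (resp. cohook) of length $u-v$ is a pair $u>v\ge0$, with $u$ in one set and $v$ not in the same (resp. the other) set.

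Suppose that there is no cohook of length $1$. Then an entry $u>0$ of either set forces $u-1$ into the other. Since $0$ is not in both, the sets consist of the even and the odd numbers in $[0,j-1]$. Conversely, these two sets have only odd hooks and even cohooks. They interlace, so $E$ is special.

We find $k=\lfloor j^2/4\rfloor=\nu(2j)$, with $j$ odd in type $B$ and even in type $D$. In type $D$, $op=1$ exactly when $k$ is even, that is, when $8\mid 2j$. The small pieces involving $B_1,D_2,D_3$ are not sharp by the result in type $A$, in agreement with (a). This proves (a). The remaining pairs are covered by:

(b) *The pairs $(A_k,1)$, $k\ge1$, are not sharp. The pair ${}^3D_4$ and all pairs of type $G_2,F_4,E_6,E_7,E_8$ are sharp.*

The assertions about $A_k$ and $D_4$ follow from the computation above. By the tables of generic degrees [C85, Ch. 13], the five exceptional groups have special representations with $z(E)=\rho$, of dimensions $2,12,80,512,4480$. Among these types $\omega\ne op$ occurs only for $(E_6,1)$, and there the denominator is $6$.

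**2.3.** We return to the affine case. Call $I\subset S$ *sharp* if $S-I$ is one $\omega$-orbit and $(W_I,\omega)$ is sharp. Let $\Theta=\Theta_{W,\omega}$ be the set of sharp subsets modulo the centralizer of $\omega$ in $\Omega^1$.

(The wording of [L23, 2.4(a)] only asks $S-I$ to lie in one orbit of the full automorphism group. That would admit $(\tilde A_n,1,\emptyset)$. The tables there use the condition just stated.)

From 1.3(b), 2.2(a) and 1.5(a) we obtain:

(a) *If $(W,\omega)$ is classical, the labels identify $\Theta$ with the set of pairs $t\ge r\ge0$ such that $(W,\omega)$ has signature $\langle t+r,t-r\rangle$.*

If $W=\tilde A_n$ and $\theta=1$, then $\omega$ is a rotation, and 2.2(b) forces a sharp $I$ to be empty. Hence:

(b) *In this case $\Theta=\{\emptyset\}$ if $\omega$ generates $\Omega^1$, and $\Theta$ is empty otherwise.*

We call the remaining pairs *exceptional*.

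(c) *For an exceptional pair, $\Theta$ has one element. It is the complement of the $\omega$-orbit of a special vertex, this vertex being fixed by $\omega$ if $\theta\ne1$.*

This subset has the type of $R$ if $\omega=1$, type ${}^2E_6$ if $\omega$ has order $2$, and type ${}^3D_4$ if $\omega$ has order $3$. So it is sharp.

Deleting an orbit of vertices which are not tips leaves a component of type $A$ on which its stabilizer acts trivially. This is excluded by 2.2(b). Deleting any other orbit of tips leaves $A_8$, $D_8$, $A_7$, $D_5$, $B_4$ or $(A_2,1)$. None of these is sharp, by 2.2. This proves (c).

**2.4.** Let $\mu\in\Omega^1=P_R/Q_R$. A sharp subset $I$ for $(W,\mu)$ is *strictly sharp* if $S-I$ is an $\Omega^1$-orbit and, in the classical case, $t-r\le2$. This is the condition of [L23, 2.6] in our normalization, see 4.4.

The pair $(R,\mu)$ is *blunt* if such an $I$ exists. For reducible $R$ we require each component to be blunt. From 2.3(b),(c) we get:

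(a) *If $R$ is of type $A$ or of exceptional type, $(R,\mu)$ is blunt if and only if $\mu$ generates $P_R/Q_R$.*

Now let $R$ be of type $B$, $C$ or $D$. We call $x\in\mathbf N$ a *label* of $(R,\mu)$ if $R$ has letter $L(x)$ and dimension $\nu(x)$, and if the following holds. For odd $x$, $\mu$ is half-integral. For even $x$, $\mu$ is integral, and is nonzero exactly when $\cos(\pi x/8)<0$. There is at most one label.

(b) *The pair $(R,\mu)$ is blunt if and only if it has a label.*

Assume first that $(W,\mu)$ is classical. Its letters are then $BD$, $CC$ or $DD$. For $y=0,1,2$ we have $\nu(y)=0$, $\cos(\pi y/8)>0$ and $L(y)=D,D,C$. So the signature is $\langle x,y\rangle$ for some $y\le2$ exactly when $x$ is a label. By 2.3(a), a label exists exactly when there is a sharp $I$ with $t-r\le2$.

For such an $I$ we have $r>0$, and $t=r$ if the caps are equal. By 1.3, $I$ itself is then determined by $t,r$, so it is $\Omega^1$-stable. As $S-I$ is a $\mu$-orbit, it is an $\Omega^1$-orbit.

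The systems $B_1,C_1,D_2,D_3$ are covered by (a); their blunt classes have labels $5,6,8,7$. The system $C_2=B_2$ has neither a blunt class nor a label. This proves (b).

We also use (b) in rank zero. The empty vector has label $0,2,4$ for $D_0,C_0,B_0$ when regarded as integral, and label $1,3$ for $D_0,B_0$ when regarded as half-integral. No label gives $D_1$.

## 3. Bluntness

**3.1.** For $s\in S'$ let $R_s$ be the root system with basis $(\alpha_j)_{j\ne s}$, and let $Q_s$ be its root lattice. Then
$$X/Q_s\subset\prod_K P_K/Q_K,$$
where $K$ runs over the components of $R_s$.

We define $\Sigma=\Sigma_{W,\omega}$ to be the set of $\Gamma$-orbits of pairs $(s,\lambda)$ such that $\lambda\in X/Q_s$ maps to $[\omega]\in X/Q$ and $(R_s,\lambda)$ is blunt.

If $W=\tilde A_n$ and $\theta=1$, then $\Gamma$ is transitive on $S'$ and $Q_s=Q$. By 2.4(a), $\Sigma$ has one element if $\omega$ generates $\Omega^1$, and is empty otherwise.

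**3.2.** We prove:

(a) *If $(W,\omega)$ is classical, the labels identify $\Sigma$ with the set of pairs $x\ge y\ge0$ of the same parity such that $(W,\omega)$ has signature $\langle x,y\rangle$.*

Let $\gamma\in\Gamma$ change the sign of the extreme coordinate ($e_1$ or $e_m$) at each end with letter $D$. If the two letters are equal, $\Gamma$ also contains an element interchanging the ends.

Up to $\Gamma$, choosing $s$ therefore amounts to choosing an unordered splitting $R_s=K\times K'$. Here $K,K'$ have the two given letters, their ranks add up to $m$, and neither is $D_1$. The condition on the ranks says that their dimensions add up to that of $R$.

An element $\lambda\in X/Q_s$ is a pair of classes for $K,K'$, both integral or both half-integral. By 2.4(b), it is blunt exactly when these classes have labels $x,y$, necessarily of the same parity.

The image of $\lambda$ in $X/Q$ then has the sign of $\langle x,y\rangle$. This is clear for odd labels. For even labels with a letter $B$, the image is zero and one cosine vanishes. For even labels without a letter $B$, a factor has odd coordinate sum exactly when its cosine is negative. Thus each element of $\Sigma$ gives a pair as in (a).

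Conversely, such a pair determines $s$ up to $\Gamma$. If $x,y$ are even, they determine $\lambda$. Its image is $[\omega]$, because an integral class in $X/Q$ is determined by its sign.

If $x,y$ are odd, there are two choices of class for each nonempty factor with letter $D$, and one for every other factor. When a letter $B$ occurs, $X/Q$ has only one half-integral class, so every choice maps to $[\omega]$. For $DD$ it has two, and changing the choice in one factor interchanges them. In all cases one or two choices map to $[\omega]$. When there are two, $\gamma$ fixes $s$ and interchanges them. This proves (a).

**3.3.** Let $(W,\omega)$ be exceptional and put $f=|X/Q|$. The dual diagram begins with a chain $s_1=0,s_2,s_3,\dots$ on which $c(s_i)=i$. The vertices $s_1,\dots,s_{i-1}$ form a component $A_{i-1}$ of $R_{s_i}$, and $\langle\alpha_{s_i},\alpha_{s_{i-1}}^\vee\rangle=-1$.

The following table covers one vertex from each $\Gamma$-orbit. A left superscript is the order of $\theta$.

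| $R$ | $f$ | other components of $R_{s_i}$, $i=1,2,\dots$ | $R_s$ off the chain, with $c(s)$ |
|---|---|---|---|
| $E_8$ | 1 | $E_8,\ E_7,\ E_6,\ D_5,\ A_4,\ A_2A_1$ | $A_7A_1\,(4),\ A_8\,(3),\ D_8\,(2)$ |
| $E_7$ | 2 | $E_7,\ D_6,\ A_5,\ A_3A_1$ | $A_7\,(2)$ |
| $E_6$ | 3 | $E_6,\ A_5,\ A_2A_2$ | |
| $F_4$ | 1 | $F_4,\ C_3,\ A_2,\ A_1$ | $B_4\,(2)$ |
| $G_2$ | 1 | $G_2,\ A_1,\ \emptyset$ | |
| ${}^2E_6$ | 1 | $F_4,\ B_3,\ A_2$ | $A_3A_1\,(2),\ C_4\,(1)$ |
| ${}^3D_4$ | 1 | $G_2,\ A_1$ | $A_2\,(1)$ |

By 2.4, the systems $D_6,B_3,C_4$ have no blunt class, and we discard their three vertices. For $B_4,D_8$ the only blunt class is $0$. For every other component $K$ in the table, $P_K/Q_K$ is cyclic and the blunt classes are its generators.

The group $X/Q_s$ has order $fc(s)$. Its subgroup $Q/Q_s$ is cyclic of order $c(s)$, generated by $\alpha_s$. There are three possibilities.

(i) *$s=s_i$ with $i$ prime to $f$.* Then $X/Q_s$ is cyclic. It maps onto each $P_K/Q_K$. For $K=A_{i-1}$ this holds because $\alpha_s$ maps to a generator. For the other $K$ it holds because $X$ is the weight lattice of $R_{s_1}$.

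Since $X/Q_s$ embeds in the product of these quotients, its blunt elements are exactly its generators. So $s$ contributes $\phi(i)$ elements if $[\omega]$ generates $X/Q$, and none otherwise.

(ii) *$s=s_i$ with $i$ not prime to $f$.* Then $s$ is the branch vertex for $E_6$ or $E_7$. On an arm $K$ of type $A_{i-1}$, the sum $u_K=\sum_{j\in K}c(j)\langle\lambda,\alpha_j^\vee\rangle$ identifies $P_K/Q_K$ with $\mathbf Z/i$. There are three such arms for $E_6$ and two for $E_7$.

If $\lambda$ is blunt, the $u_K$ are units. The relation $\sum c(j)\alpha_j^\vee=0$ gives $u_1+u_2+u_3\equiv0\bmod3$, respectively $u_1+u_2+2\equiv0\bmod 4$. So the $u_K$ are equal, and there are at most two blunt elements. The elements $\pm\alpha_s$ are blunt and distinct. Thus $s$ contributes two elements if $[\omega]=0$, and none otherwise.

(iii) *$s$ is off the chain.* For $B_4$ and $D_8$ we get one element. In the other cases a blunt element would have order greater than $fc(s)$, so there is none.

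No two of the elements found are $\Gamma$-conjugate. Indeed, among their vertices only those in (ii) have a nontrivial stabilizer, and it fixes $\pm\alpha_s$. Adding up, we obtain the following values of $|\Sigma|$, where $W_I$ is as in 2.3(c).

- For $W_I=E_8$: $\ \phi(1)+\dots+\phi(6)+1=13$.
- For $W_I=F_4$: $\ \phi(1)+\dots+\phi(4)+1=7$.
- For $W_I=G_2$: $\ \phi(1)+\phi(2)+\phi(3)=4$.
- For $W_I=E_6$ or $E_7$, with $\omega=1$: $\ 2$.
- For ${}^2E_6$, in $\tilde E_6$ or $\tilde E_7$: $\ \phi(1)+\phi(3)=3$.
- For ${}^3D_4$, in $\tilde D_4$ or $\tilde E_6$: $\ \phi(1)+\phi(2)=2$.

**3.4.** We can now define the map $\Sigma\to\Theta$. For a classical pair, 2.3(a) and 3.2(a) show that
$$(x,y)\mapsto\bigl((x+y)/2,\,(x-y)/2\bigr)$$
is a bijection. For any other pair, either both sets are empty or $\Theta$ has one element, so there is a unique map.

## 4. Comments

**4.1.** By [L84a] (see also [C85, Ch. 13]), the irreducible types with unipotent cuspidal representations are the following. There is one such representation for

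- ${}^2A_{k-1}$ with $k=j(j+1)/2$;
- $B_k$ or $C_k$ with $k=j(j+1)$;
- $D_{j^2}$ with $j$ even, and ${}^2D_{j^2}$ with $j$ odd.

For $E_8,F_4,G_2,E_6,E_7,{}^2E_6,{}^3D_4$ there are $13,7,4,2,2,3,2$ respectively.

In general $Cu$ is a product over the $\omega$-orbits of irreducible factors, each factor being taken with the first power of $\omega$ which stabilizes it. Comparison with 2.2, for $t=2j+1,\,4j+2,\,4j$, proves part (a) of the theorem. Comparison with 3.1, 3.3 and 3.4 proves part (c).

**4.2.** By [L84b, p. 206], a simply connected almost simple complex group has at most one cuspidal local system on a unipotent class with given central character $\mu$. It exists exactly in the following cases.

- In type $A$ or exceptional type: $\mu$ is faithful.
- For $Sp_{2k}$: $k=j(j+1)/2$ and $\mu(-1)=(-1)^k$.
- For $Spin_N$, with $\mu$ coming from $SO_N$: $N=j^2$ and, if $j$ is even, $\mu(-1)=(-1)^{j/2}$.
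- For $Spin_N$, with any other $\mu$: $N=j(j+1)/2$.

These are the conditions 2.4(a) and 2.4(b), for $x=4j+2,\,4j,\,2j+1$. This proves the first assertion of part (b).

**4.3.** Let $G$ be the simply connected complex group with root system $R$. The group $G_s\subset G$ attached to $s\in S'$ in [L02, §6] is connected and semisimple, with root system $R_s$ and character lattice $X$. The character group of its centre is $X/Q_s$. That of the $\theta$-fixed part of the centre of $G$ is $X/Q$, and the central character prescribed in 0.1(ii) is $[\omega]$.

By [L84b, §10], the cuspidal local systems for $G_s$ are the external products of those for the simple factors of its simply connected cover, subject to the central character lying in $X/Q_s$. By 4.2 they correspond bijectively to the blunt elements of $X/Q_s$. So $\Sigma$ is the set of cuspidal geometric diagrams modulo the symmetries $\Gamma$. The theorem is proved.

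**4.4.** We compare our notation with that of [L23]. In the classical cases, the parameters $t,r$ there are ours, halved when both are even. The parameters $x,y$ there are ours, again halved when both are even. Our bijection then becomes the map $\iota'$ of [L23, 2.5] in type $A$, and the map $\iota$ in the other types.

In terms of groups, pieces of sizes $\nu(t),\nu(r)$ correspond to factors of dimensions $\nu(t+r),\nu(t-r)$. This is the rule recorded in the cuspidal entries of the tables [L95, §7], [L02, §11]; see also [FO20], [FOS20].

In the exceptional cases, let $n(s)$ be the largest exponent of the groups $P_K/Q_K$. For the vertices not discarded in 3.3, the ratio $n(s)/c(s)$ is $f$ in case (i). It is $1$ in case (ii) and for $B_4,D_8$. It exceeds $f$ otherwise.

So such a vertex occurs in $\Sigma$ exactly when $n(s)/c(s)$ is the order of $[\omega]$, and it then occurs $\phi(c(s))$ times. This rule is taken as the definition in [L23, 3.5–3.9]. Thus our bijection is that of [L23, 3.10] in all types.

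**4.5.** For a fixed classical pair, 1.5 shows that $t^2+r^2$ is constant on $\Theta$. Hence $\Theta$ and $\Sigma$ are sets of lattice points on two circular arcs of angle $\pi/4$, and the bijection is a similarity which reverses their direction.

Deleting an orbit near the middle of $S$ thus corresponds to deleting a vertex near an end of $S'$. For $\theta=1$, the condition $t-r\le2$ says that the second factor has dimension zero, so that $G_s=G$. This is why strict sharpness detects the cuspidal local systems of $G$ itself.
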